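# Limit laws for conditioned diffusion exit beyond regions of strong regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin and Święch proved a central limit theorem for the exit time and exit point of a small-noise diffusion conditioned to leave a domain through a set $\Gamma$. They assume additive noise, a flat $\Gamma$, and a starting point in a region of strong regularity. We prove a limit theorem in total variation whenever the optimal exit path is unique and nondegenerate. The path may touch or run along the absorbing boundary, and it may end on the edge of $\Gamma$. The limit need not be Gaussian. However, for almost every drift, a Gaussian limit holds at almost every starting point of the whole domain, with one exponential coordinate when the exit is at the edge.

## 1. Introduction and results

Let $O\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $\Gamma\subset\partial O$ be nonempty and relatively open. Let $X$ be the diffusion started at $x\in O$ with generator
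$$\tfrac{\varepsilon^2}{2}\,a:D^2+b\cdot D,$$
where $a,b$ are smooth near $\bar O$ and $a$ is positive definite. Let $\tau$ be the exit time from $O$, and put $C_\Gamma=\{X_\tau\in\Gamma\}$. We use two conditions from [BS].

- **(B1)** $b$ points strictly into $O$ on $\bar\Gamma$.
- **(B2)** No forward orbit of $b$ stays in $\bar O$ forever.

This form of (B2) is equivalent to the one in [BS], by (2.1) below. We always assume (B2). Condition (B1) is needed only in Theorem 2.

### Previous results

Bakhtin and Święch [BS] assume (B1), (B2), $a=I$, and that $\Gamma$ lies in a hyperplane with $O$ on one side. They prove that, given $C_\Gamma$, the centred pair $(\tau,X_\tau)$ divided by $\varepsilon$ converges weakly to a Gaussian law, provided $x$ lies in a *region of strong regularity*. In such a region the value function is smooth, and the optimal path stays in $O$ until it crosses $\Gamma$ transversally. These regions are shown to exist near $\Gamma$. The proof reduces the problem to the Levinson case of Almada Monter and Bakhtin [AB], who also treat $n=1$.

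Gaussian fluctuations of diffusion bridges around unconstrained minimizers are known in great generality [BMN]. For geodesics running along a convex obstacle, heat kernel asymptotics go back to Ikeda and Kusuoka [IK] and Hsu [Hs]. The exit results of [B, BC, DLLN] concern systems with equilibria, which (B2) excludes.

I know of no limit theorem for the conditioned exit law that allows the optimal path to meet the absorbing boundary before exit. Such contact can occur for an open set of starting points (Section 8). I quote [BS] from its arXiv version and have not consulted the journal version. The main advance here is the removal of strong regularity. Curved boundaries and general $a$ come with the method.

### The variational problem

Write $|v|_{a^{-1}}^2=v\cdot a^{-1}v$. A path of duration $t$, reparametrized by $s\in[0,1]$, has action
$$A(t,\omega)=\frac1{2t}\int_0^1|\omega'-t\,b(\omega)|^2_{a^{-1}(\omega)}\,ds .$$
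Let $V(x)$ be the infimum of $A$ over $t>0$ and $\omega\in H^1([0,1];\bar O)$ with $\omega(0)=x$ and $\omega(1)\in\bar\Gamma$. Fix a minimizer $u_*=(T,\gamma)$, and set
$$z=\gamma(1),\qquad Z=\{s:\gamma(s)\in\partial O\}.$$

Let $d$ be the signed distance to $\partial O$ in the metric $a^{-1}$, positive in $O$. Let $\psi$ be a chart of $\partial O$ with $\psi(z)=0$, extended to be constant along normal geodesics.

- If $z\in\Gamma$, put $H=\mathbb R^{n-1}$.
- If $z\notin\Gamma$, we assume that the edge of $\Gamma$ is smooth at $z$. We choose $\psi$ so that $\Gamma=\{\psi^1>0\}$ near $z$, and put $H=\{\zeta\in\mathbb R^{n-1}:\zeta^1>0\}$.

Section 3 shows that there are unique multipliers $\mu,\kappa_0,\kappa$ for which
$$\mathcal L(t,\omega)=A(t,\omega)-\int_0^1\mu(s)\,d(\omega(s))\,ds-\kappa_0\,d(\omega(1))-\kappa\,\psi^1(\omega(1))$$
is stationary at $u_*$ among paths from $x$. Here $\mu\ge0$ is bounded and vanishes off $Z$, and $\kappa\ge0$, with $\kappa=0$ if $z\in\Gamma$.

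Let $Q=D^2\mathcal L(u_*)$ and $S=\operatorname{supp}(\mu\,ds)\cup\{1\}\subset Z$. For a variation $(\theta,\eta)\in\mathbb R\times H^1$ of $(t,\omega)$, write
$$\eta_n(s)=Dd(\gamma(s))\,\eta(s)\quad(s\in Z),\qquad \eta_\partial=D\psi(z)\,\eta(1).$$
Define a linear space $K_0$ and the *critical cone* $K$ by
$$K_0=\{(\theta,\eta):\eta(0)=0,\ \eta_n=0\text{ on }S,\ \kappa\eta_\partial^1=0\},$$
$$K=\{(\theta,\eta)\in K_0:\eta_n\ge0\text{ on }Z,\ \eta_\partial\in\bar H\}.$$

Call $x$ **nondegenerate** if the minimizer is unique and $Q>0$ on $K\setminus\{0\}$. Call it **strictly nondegenerate** if, in addition, $K$ is a linear space. The cone $K$ is linear exactly when $Z=S$ and either $z\in\Gamma$ or $\kappa>0$.

### New results

Put $\Xi_\varepsilon=\varepsilon^{-1}(\tau-T,\psi(X_\tau))$, except that when $\kappa>0$ the coordinate $\psi^1(X_\tau)$ is divided by $\varepsilon^2$. Define $\Xi_\varepsilon$ arbitrarily outside the chart. We call the coordinates divided by $\varepsilon$ *diffusive*.

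**Theorem 1.** *Let $x$ be nondegenerate. As $\varepsilon\to0$, the law of $\Xi_\varepsilon$ given $C_\Gamma$ converges in total variation to the law with density proportional to (6.6). The limit has the following properties.*

*(a) If $\kappa>0$, the $\psi^1$-coordinate is exponential with rate $\kappa$ and is independent of the diffusive coordinates.*

*(b) If $x$ is strictly nondegenerate, the diffusive coordinates $(\theta,\zeta)$ form a nondegenerate centred Gaussian vector, with density proportional to*
$$\exp\big(-\tfrac12\min\{Q(\theta,\eta):(\theta,\eta)\in K,\ \eta_\partial=\zeta\}\big).$$

*(c) More generally, suppose that $Z\setminus S$ is finite and $Q>0$ on $K_0\setminus\{0\}$. Give $(\theta,\eta_\partial,\eta_n|_{Z\setminus S})$ the Gaussian density proportional to $\exp(-\frac12\min Q)$, where the minimum is over preimages in $K_0$. The diffusive coordinates then have the law of $(\theta,\eta_\partial)$ conditioned on $\eta_n|_{Z\setminus S}\ge0$ and $\eta_\partial\in\bar H$.*

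The convergence statement assumes nothing about the structure of $Z$, and $\gamma$ may arrive at $z$ tangentially.

For the next result, fix smooth vector fields $f_k$ whose scalar multiples are dense in $C^1(\bar O)$. Scale them so that $\sum_k\|f_k\|_{C^j}<\infty$ for every $j$, and so that $\sum_k\|f_k\|_{C^0}$ is small enough to preserve (B1) and (2.1). Put $b_\lambda=b+\sum_k\lambda_kf_k$, with the $\lambda_k$ independent and uniform on $[-1,1]$.

**Theorem 2.** *Assume (B1), and that the edge of $\Gamma$ is smooth or empty. Each $x\in O$ is almost surely strictly nondegenerate for $b_\lambda$. Moreover, almost surely, Lebesgue-almost every $x\in O$ is strictly nondegenerate for $b_\lambda$, so that Theorem 1(a),(b) apply.*

The perturbation of $b$ cannot be omitted. Section 8 gives a system satisfying all the assumptions of [BS] on $a,b,O,\Gamma$ for which the $\varepsilon$-scale limit is non-Gaussian on an open set of starting points. For a fixed drift we have the following criterion.

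**Proposition 3.** *Suppose a $C^2$ function touches $V$ from below at $x$; this holds for almost every $x$. If some minimizer stays in $O$ until it meets $\Gamma$ transversally, then $x$ is strictly nondegenerate.*

Proposition 3 applies throughout any region of strong regularity. So for $n\ge2$, Theorem 1 contains the central limit theorem of [BS] described above and upgrades it to total variation, without (B1), flatness or additive noise.

### Method

We choose coordinates in which, after a change of measure, the normal coordinate is an autonomous Brownian motion. Boundary coordinates and Girsanov's formula were used in a related way in [Hs]. We integrate out the tangential coordinates with a semiclassical bridge, an idea of Elworthy and Truman [ET]. What remains is a Brownian bridge above a floor with a large area tilt. We control it by monotonicity, as in [CIW], and by log-concavity. Theorem 2 combines a genericity argument in the style of Mañé [Ma] with Mignot's polyhedricity [Mi].

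On paths, $\|\cdot\|$ is the supremum norm and $\|\cdot\|_2$ is the $L^2$ norm.

## 2. Localization

There are $t_0,c_0>0$ such that every path in $\bar O$ of duration $t_0$ has action at least $c_0$. Otherwise compactness would give an orbit contradicting (B2). Hence, for paths in $\bar O$,
$$A(t,\omega)\ge ct-C.\tag{2.1}$$
The constants can be taken uniform over drifts uniformly close to $b$. Thus admissible paths from $x$ of bounded action form a compact subset of $(0,\infty)\times C[0,1]$, and minimizers exist.

**Lemma 4.** *If the minimizer is unique, then $(\tau,X(\tau\,\cdot))\to(T,\gamma)$ in probability given $C_\Gamma$.*

*Proof.* We use the Freidlin–Wentzell large deviation principle on bounded time intervals [FW]. Push $\gamma$ slightly into $O$, keeping its initial point, and append a short path that crosses $\Gamma$ transversally near $z$. The resulting action is arbitrarily close to $V(x)$, and all uniformly nearby paths exit through $\Gamma$. Therefore $\liminf\varepsilon^2\log P(C_\Gamma)\ge-V(x)$.

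By (2.1), for large $t_1$ the event $\{\tau>t_1\}$ has rate greater than $V(x)$. Now consider the paths on $[0,t_1]$ that have an admissible initial segment at distance at least $\delta$ from $u_*$. They form a closed set. By compactness and uniqueness, its rate also exceeds $V(x)$. ∎

## 3. Separating the normal coordinate

**Lemma 5.** *Near the graph of $\hat\gamma(t)=\gamma(t/T)$ there are smooth space-time coordinates $(t,y,w)\in\mathbb R\times\mathbb R\times\mathbb R^{n-1}$ such that:*

1. *$aDy\cdot Dy=1$ and $aDy\cdot Dw^j=0$;*
2. *$y>0$ exactly on $O$, and $y=d$ near the points of the graph on $\partial O$;*
3. *$w=\psi$ near $(T,z)$.*

*Proof.* Choose a cutoff $0\le\iota(t)\le1$ that equals $1$ near the contact times and is supported in finitely many intervals on which $\hat\gamma$ is close to $\partial O$. Since $\mathbb R^n\setminus\{0\}$ is connected, there is a smooth nonvanishing $p(t)$ close to $Dd(\hat\gamma(t))$ on these intervals. For large $L$, the function
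$$\varphi(t,x')=\iota(t)\,d(x')+(1-\iota(t))(L+p(t)\cdot x')$$
satisfies (2) near the graph and has nonzero spatial gradient there.

Complete $D\varphi$ along the graph to a basis, using the rows of a smooth matrix $L_1(t)$ equal to $D\psi(z)$ near $T$. Patch $L_1(t)x'$ with $\psi(x')$ by a cutoff in time. This gives a map $\vartheta$ such that $D(\varphi,\vartheta)$ is invertible along the graph and $\vartheta=\psi$ near $(T,z)$.

The level sets of $\varphi(t,\cdot)$ near $\hat\gamma(t)$ have local tubular neighbourhoods of uniform size. Choose a smooth curve $c(t)$, sufficiently close to $\hat\gamma(t)$ and equal to $z$ near $T$. Let $y$ be $\varphi(t,c(t))$ plus the signed $a^{-1}$-distance to the level set through $c(t)$. Let $w$ be the value of $\vartheta(t,\cdot)$ at the foot point. The Gauss lemma gives (1). Level sets of $d$ are equidistant, which gives (2). Property (3) holds by construction. ∎

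Let $(y_0,w_0)$ be the coordinates of $(0,x)$. In these coordinates the process $(Y,W)$ has generator
$$\mathcal G=\tfrac{\varepsilon^2}2(\partial_y^2+\alpha:D_w^2)+B^0_\varepsilon\partial_y+B_\varepsilon\cdot D_w ,$$
where $B^0_\varepsilon$ and $B_\varepsilon$ are affine in $\varepsilon^2$. Extend the coefficients from a smaller neighbourhood of the graph so that $\alpha$ is uniformly positive, and so that $\alpha=I$ and the drifts vanish outside a compact set. This does not change the law before exit from that neighbourhood.

Put $\chi_\varepsilon=\int_0^yB^0_\varepsilon\,dy$. Direct computation gives
$$e^{\chi_\varepsilon/\varepsilon^2}(\partial_t+\mathcal G)e^{-\chi_\varepsilon/\varepsilon^2}
=\partial_t+\tfrac{\varepsilon^2}2(\partial_y^2+\alpha:D_w^2)+F_\varepsilon\cdot D_w-\varepsilon^{-2}U_\varepsilon,$$
where $F_\varepsilon=B_\varepsilon-\alpha D_w\chi_\varepsilon$ and
$$U_\varepsilon=\partial_t\chi_\varepsilon+\tfrac12(\partial_y\chi_\varepsilon)^2+B_\varepsilon\cdot D_w\chi_\varepsilon-\tfrac12|D_w\chi_\varepsilon|_\alpha^2+\tfrac{\varepsilon^2}2(\partial_y^2+\alpha:D_w^2)\chi_\varepsilon .$$
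Write $F_\varepsilon=F_0+\varepsilon^2F_1$ and $U_\varepsilon=U_0+\varepsilon^2U_1+\varepsilon^4U_2$.

Let $\tilde P$ be the law with drift $(0,F_\varepsilon)$. Under $\tilde P$, the process $(Y-y_0)/\varepsilon$ is a standard Brownian motion, and $W$ is driven by an independent one. Near the graph, $\tau$ is the first zero of $Y$. Since $\chi_\varepsilon=0$ at $y=0$, Girsanov's theorem gives, on $\{\tau\le T+1\}$,
$$\frac{dP}{d\tilde P}\Big|_{\mathcal F_\tau}=\exp\Big(-\varepsilon^{-2}\chi_\varepsilon(0,y_0,w_0)-\varepsilon^{-2}\int_0^\tau U_\varepsilon\,dt\Big).\tag{3.1}$$

Completing the square in the action gives the corresponding identity for admissible paths near $u_*$:
$$A=\chi_0(0,y_0,w_0)+\frac{\|y'\|_2^2}{2t}+J(t,y,w),\qquad
J=\int_0^1\Big(\frac{|w'-tF_0|^2_{\alpha^{-1}}}{2t}+tU_0\Big)ds.\tag{3.2}$$
The coefficients are evaluated at $(ts,y(s),w(s))$. Apart from the initial condition, the constraints are now
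$$y\ge0,\qquad y(1)=0,\qquad w(1)\in\bar H.$$
The functional $J$ does not involve $y'$, so it is smooth on $(0,\infty)\times C[0,1]\times H^1$.

**First variation.** Write $u_*=(T,g,w_*)$ in these coordinates, so that $Z=\{g=0\}$. Varying $w$ shows that $w_*$ and its momentum are $C^1$. The terminal momentum is $(\kappa,0,\dots,0)$ with $\kappa\ge0$, and $\kappa=0$ if $z\in\Gamma$. In particular $D_yJ(u_*)h=\int mh$ with $m$ continuous.

Varying $y$ shows that $\mu:=m-g''/T$ is a nonnegative measure on $(0,1)$ carried by $Z$. Hence $g$ has one-sided derivatives, with $g'(s+)\le g'(s-)$. At an interior zero of $g\ge0$, both must vanish. So $\mu([s_1,s_2])=\int_{s_1}^{s_2}m$ for any interior zeros $s_1\le s_2$. It follows that $\mu$ has a density bounded by $\|m\|$. Thus $g$, and then $\gamma$, belong to $W^{2,\infty}$, and
$$g''=T(m-\mu),\qquad DA(u_*)(\theta,h,k)=\int\mu h+\kappa k^1(1).\tag{3.3}$$
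Here $(\theta,h,k)$ ranges over the Hilbert space $\mathcal H=\mathbb R\times H_0^1\times\{k\in H^1:k(0)=0\}$.

Allowing $h(1)\ne0$ adds a term $\kappa_0h(1)$. This gives the multipliers of Section 1.

**Second variation.** In the new coordinates $\mathcal L-A$ is linear. The Hessian at a critical point is coordinate invariant, so $Q=D^2A(u_*)$ on $\mathcal H$. Also $h=\eta_n$ on $Z$, and $k(1)=\eta_\partial$.

By (3.2), $Q$ is the square of an equivalent Hilbert norm on $\mathcal H$ plus a weakly continuous form. Consequently:

**(L)** $Q$ is weakly lower semicontinuous. If $v_j\rightharpoonup0$ and $\limsup Q(v_j)\le0$, then $v_j\to0$. In particular, positivity of $Q$ on a closed convex cone implies coercivity on that cone.

In Sections 4–6 we assume that $x$ is nondegenerate.

## 4. Integrating out the tangential coordinates

Let $e=(t,y,\zeta)\in\mathbb R\times C[0,1]\times\mathbb R^{n-1}$ be close to $e_*=(T,g,0)$. The form $Q$ is coercive on $\{(0,0,k):k\in H^1_0\}\subset K$. By the implicit function theorem, $J(t,y,\cdot)$ has a critical path $w_e$ from $w_0$ to $\zeta$, close to $w_*$ and smooth in $e$.

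Put $\Psi(e)=J(t,y,w_e)$. Then $\Psi$ is smooth, $D_y\Psi(e_*)h=\int mh$, and
$$D^2\Psi(e_*)(\theta,h,\zeta)=\min_{k(0)=0,\ k(1)=\zeta}D^2J(u_*)(\theta,h,k).\tag{4.1}$$

Within this section, $\alpha,F_\varepsilon,U_\varepsilon$ denote $t$ times the earlier coefficients, evaluated at $(ts,y(s),w)$. They are continuous in $s$ and smooth in $w$. Let $W$ be the diffusion on $[0,1]$ started at $w_0$ with generator $\frac{\varepsilon^2}2\alpha:D^2+F_\varepsilon\cdot D$.

**Lemma 6.** *There is a positive continuous function $M$ near $e_*$ with the following property. For each sufficiently small $\delta>0$, uniformly for $e$ in a neighbourhood of $e_*$,*
$$E\big[e^{-\varepsilon^{-2}\int_0^1U_\varepsilon};\ \|W-w_*\|<\delta,\ W_1\in d\zeta\big]
=(2\pi\varepsilon^2)^{-\frac{n-1}2}e^{-\Psi(e)/\varepsilon^2}\big(M(e)+o(1)\big)\,d\zeta .$$

*Proof.* **Step 1: a field of extremals.** The Hamiltonian is $\frac12|p|_\alpha^2+F_0\cdot p-U_0$. Let $p_e$ be the terminal momentum of $w_e$, and put $r=1-s$. Let $E_s(q)$ be the position at time $s$ of the Hamiltonian trajectory with terminal data $(\zeta,p_e+q/r)$.

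Rescale $[s,1]$ to unit length and multiply momenta by $r$. The Hamiltonian becomes $\frac12|p|_\alpha^2+rF_0\cdot p-r^2U_0$, and the terminal momentum becomes $rp_e+q$. Hence $E_s$ and its $q$-derivatives are jointly continuous in $(s,e,q)$ up to $s=1$, and $DE_1(0)=-\alpha(1,\zeta)$.

For $s<1$ and $e=e_*$, the matrix $DE_s(0)$ is also invertible. Otherwise there would be a nonzero Jacobi field vanishing at $s$ and $1$. Its extension by zero would be some $k\in H_0^1\setminus\{0\}$ with $Q(0,0,k)=0$.

By compactness of $[0,1]$, the local inverses $E_s^{-1}$ exist on a tube $|w-w_*(s)|\le\delta$ for all $e$ near $e_*$. Their derivatives up to any fixed order are uniformly bounded.

**Step 2: an approximate kernel.** Let $\Psi_e(s,w)$ be the action of the trajectory from $(s,w)$ to $(1,\zeta)$ just constructed. The velocity field is $v=F_0-\alpha D\Psi_e$, and
$$\partial_s\Psi_e+F_0\cdot D\Psi_e-\tfrac12|D\Psi_e|_\alpha^2+U_0=0.$$
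The function $\Delta=r^{-(n-1)}|\det DE_s^{-1}|$ is the Jacobian of the terminal momentum with respect to $w$. It therefore solves $\partial_s\Delta+\operatorname{div}(v\Delta)=0$. Put
$$M_e(s,w)=\sqrt\Delta\,\exp\int_s^1\Big((F_1-\tfrac12\operatorname{div}\alpha)\cdot p-U_1-\tfrac12\operatorname{div}F_0\Big),$$
where the integral is along the trajectory and $p$ is its momentum. Then
$$(\partial_s+v\cdot D)M_e=\big(\tfrac12\alpha:D^2\Psi_e+F_1\cdot D\Psi_e+U_1\big)M_e .$$
The rescaling in Step 1 shows that the first two $w$-derivatives of $\log M_e$ are uniformly bounded. Thus the function $G(s,w;\zeta)=(2\pi\varepsilon^2)^{-(n-1)/2}M_ee^{-\Psi_e/\varepsilon^2}$ satisfies
$$\big(\partial_s+\tfrac{\varepsilon^2}2\alpha:D^2+F_\varepsilon\cdot D-\varepsilon^{-2}U_\varepsilon\big)G=\varepsilon^2\rho\,G,$$
where $\rho=(\frac12\alpha:D^2M_e+F_1\cdot DM_e)/M_e-U_2$ is uniformly bounded.

By Cauchy–Schwarz, $r\Psi_e\ge c|w-\zeta|^2-Cr^2$. As $r+|w-\zeta|\to0$, the rescaled equations give
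$$r\Psi_e=(\tfrac12+o(1))|w-\zeta|^2_{\alpha(1,\zeta)^{-1}}+O(r|w-\zeta|+r^2),\qquad r^{\frac{n-1}2}M_e\to(\det\alpha(1,\zeta))^{-1/2}.$$
Fix $\varepsilon,t,y$, and let $f$ be continuous and supported near $0$. These estimates imply that $\int G(s,w;\zeta)f(\zeta)\,d\zeta\to f(w)$ as $s\uparrow1$, uniformly in the tube.

**Step 3: change of measure.** Let $\sigma$ be the exit time from the tube. For $s<1$, the formulas of Itô and Girsanov give
$$E\big[e^{-\varepsilon^{-2}\int_0^sU_\varepsilon}G(s,W_s;\zeta);\sigma>s\big]
=G(0,w_0;\zeta)\,E^\zeta\big[e^{\varepsilon^2\int_0^s\rho};\sigma>s\big].\tag{4.2}$$
Under $P^\zeta$, the drift of $W$ is $v+O(\varepsilon^2)$.

For small $r$ and $\delta$, the matrix $rD_wv$ is close to $-I$. For the remaining $r$, the matrix $D_wv$ is bounded. So throughout the tube,
$$(v(s,w)-v(s,w_e(s)))\cdot(w-w_e(s))\le C|w-w_e(s)|^2 .$$
Itô's formula and the inequalities of Burkholder and Gronwall give $E^\zeta\sup_{s<\sigma\wedge1}|W_s-w_e(s)|^2=O(\varepsilon^2)$.

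We may assume $\|w_e-w_*\|<\delta/2$. The last expectation in (4.2) is then $1+O(\varepsilon^2)$, uniformly in $s$ and $e$. Integrate (4.2) against $f(\zeta)$ and let $s\uparrow1$. This proves the lemma with $M(e)=M_e(0,w_0)$. ∎

## 5. The normal coordinate

Put $I(\xi)=T\int\mu\xi$. Let $\mathbb B_r$ be a Brownian bridge on $[0,1]$ from $0$ to $r$, and write $\mathbb B=\mathbb B_0$. For $p,q,r>0$, define a probability measure $\nu_{p,q,r}$ and a number $\Lambda_r(p,q)$ by
$$e^{\Lambda_r(p,q)}\int f\,d\nu_{p,q,r}=r^{-1}E\big[f(\mathbb B_r)e^{-qI(\mathbb B_r)};\ \mathbb B_r>-pg\big].$$

A Brownian bridge from $py_0$ to $r$ stays positive with probability $1-e^{-2py_0r}$. Given this event, it is a three-dimensional Bessel bridge, that is, the modulus of a mixture of Brownian bridges in $\mathbb R^3$. As $r\downarrow0$ these Bessel bridges converge, with bounded exponential moments of the supremum.

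Apply the Cameron–Martin shift by $p(g(s)-y_0(1-s))$ and let $r\downarrow0$. We obtain limits $\Lambda(p,q)$ and $\nu_{p,q}$ satisfying
$$e^{\Lambda(p,q)}\int f\,d\nu_{p,q}=2py_0\,e^{p^2(\|g'\|_2^2-y_0^2)/2}\,E\big[f(\xi)e^{-p\int g''\xi-qI(\xi)}\big].\tag{5.1}$$
Here $\xi=R-pg$, and $R$ is the Bessel bridge from $py_0$ to $0$. The means converge as well.

Write $\nu_\beta=\nu_{\beta,\beta}$, and let $\bar\xi_\beta$ be its mean. Under $\nu_\beta$ we have $\xi(0)=\xi(1)=0$ and $\xi\ge0$ on $Z$.

We use two standard comparison principles.

**Monotonicity.** Consider a Brownian bridge weighted by $\exp(-\int\phi\,\xi)$, with $\phi\ge0$ bounded, and conditioned to lie above a floor on a closed set of times. Its law increases stochastically with the endpoints, the floor and the set, and decreases with $\phi$. This is the Holley–Preston inequality [Pr] on time grids, followed by passage to the limit; compare [CIW].

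**Convex domination.** Hargé's inequality [Ha] states that a probability measure with a log-concave density relative to a centred Gaussian measure is, after centring, dominated by that Gaussian measure on convex functions. By Prékopa's theorem [Pk], marginals of log-concave functions are log-concave. So the inequality applies to the finite-dimensional marginals of $\nu_{\beta,\beta,r}$. Polygonal approximation, Jensen's inequality and Fatou's lemma then give
$$\int f(\xi-\bar\xi_\beta)\,d\nu_\beta\le Ef(\mathbb B)\tag{5.2}$$
for every continuous convex $f\ge0$ on $C[0,1]$.

**Lemma 7.** *As $\beta\to\infty$:*

1. *the Lipschitz constant of $\Lambda$ on $[\beta/2,2\beta]^2$ tends to $0$;*
2. *$\|\bar\xi_\beta\|$ stays bounded, and $\nu_\beta$ converges weakly on $C[0,1]$ to a law $\nu$.*

*Under $\nu$, the path vanishes on $S_0=S\cup\{0\}$, and its restrictions to the gaps of $S_0$ are independent. On a gap $G$, its law is the increasing limit, over finite $F\subset Z\cap G$, of the law $\pi_F$ of a Brownian bridge from $0$ to $0$ conditioned to be nonnegative on $F$.*

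*Proof.* **Part 1.** We have $g(s)\le C(1-s)$, and $I\ge0$ on the event defining $\Lambda_r$. Hence $e^{\Lambda(p,q)}\le2Cp$.

Choose $s_0>0$ with $g>0$ on $[0,s_0]$, and fix $\delta>0$. For small $r$, the event
$$\{\|\mathbb B_r\|<\delta,\ \mathbb B_r>0\text{ on }[s_0,1]\}$$
has probability at least $c(\delta)r$. For large $p$ it implies $\mathbb B_r>-pg$. Hence $\Lambda(p,q)\ge\log c(\delta)-Cq\delta$. Since $\delta$ is arbitrary, $|\Lambda|=o(\beta)$ uniformly on $[\beta/4,4\beta]^2$.

The set $\{(\xi,p):\xi>-pg\}$ is convex, so $\Lambda$ is concave in $p$ by Prékopa's theorem. It is convex in $q$ by Hölder's inequality. Its slopes on the smaller square are therefore $o(1)$.

**Part 2: tightness.** By Part 1,
$$I(\bar\xi_\beta)=-\partial_q\Lambda(\beta,\beta)\to0.$$
We make the next comparisons at $r>0$ and then let $r\downarrow0$.

Let $u\in S_0$, and condition on $\xi(u)\ge0$. Raise the floor to $0$ and remove the tilt. On either side of $u$, the path is then dominated by a Bessel bridge between $\xi(u)$ and $0$. The representation in $\mathbb R^3$ gives
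$$\bar\xi_\beta(s)\le\bar\xi_\beta(u)+\sqrt{3|s-u|}.$$
Balls of a fixed radius centred in $\operatorname{supp}\mu$ have $\mu$-mass bounded below. Average over $u$ in such balls, and use also $\bar\xi_\beta(0)=\bar\xi_\beta(1)=0$. This yields, uniformly in $s$,
$$\bar\xi_\beta(s)\le\sqrt{3\operatorname{dist}(s,S_0)}+o(1).$$

There is no tilt on a gap. So on every subinterval of a gap, given its endpoint values, the path dominates the free bridge. Hence $\bar\xi_\beta$ is concave on each gap and nonnegative everywhere. These facts imply that every sequence $\beta\to\infty$ has a subsequence along which $\bar\xi_\beta$ converges uniformly.

By (5.2), the increments of $\xi-\bar\xi_\beta$ have fourth moments at most $3|s-s'|^2$. Kolmogorov's criterion gives tightness. Every limit point vanishes on $S_0$, since there $\xi\ge0$ and $\bar\xi_\beta\to0$.

**Part 2: identification.** We may replace $\nu_\beta$ by $\nu_{\beta,\beta,r(\beta)}$, with $r(\beta)\to0$ sufficiently fast. Given the values on $S_0$, the restrictions to the gaps are independent bridges conditioned to exceed $-\beta g$.

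Fix a gap $G$ and a bounded increasing Lipschitz function $f$ of finitely many values in $G$. Put $\pi(f)=\sup_F\pi_F(f)$. With probability tending to $1$, both endpoint values lie in $[0,\delta]$. By monotonicity, the conditional expectation of $f$ is then at least $\pi(f)$. It is at most the expectation for the bridge from $\delta$ to $\delta$ conditioned to exceed $-\beta g$.

As $\beta\to\infty$, the last conditioning event increases to $\{\xi>0\text{ on }Z\cap\bar G\}$, which has positive probability. For all but countably many $\delta$, this event agrees almost surely with the decreasing limit of the events $\{\xi\ge0\text{ on }F_j\}$, where the finite sets $F_j$ increase to a dense subset of $Z\cap G$. The bridge from $\delta$ to $\delta$ conditioned on the $j$th event is dominated by $\pi_{F_j}$ shifted up by $\delta$.

The upper limit of the conditional expectation is thus at most $\pi(f)+\delta\operatorname{Lip}(f)$. Let $\delta\downarrow0$ and take products over finitely many gaps. This identifies every limit point. ∎

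## 6. Proof of Theorem 1

**Step 1: the density.** Fix a small $\delta$ as in Lemma 6, and then a much smaller $\delta'$. By Lemma 4 it suffices to work on the part of $C_\Gamma$ where
$$|\tau-T|<\delta',\quad \|Y(\tau\cdot)-g\|<\delta',\quad |W_\tau|<\delta',\quad \|W(\tau\cdot)-w_*\|<\delta .$$

Put $\beta=1/(\varepsilon\sqrt t)$. Under $\tilde P$, the density of $\tau$ is proportional to $t^{-3/2}e^{-\beta^2y_0^2/2}$. Given $\tau=t$, the path $\beta Y(t\,\cdot)$ is a three-dimensional Bessel bridge from $\beta y_0$ to $0$.

Combine (3.1), Lemma 6 and (5.1), using $g''+T\mu=Tm$. On the localized event, the pair $(\tau,\psi(X_\tau))$ has, for $\zeta\in H$, the density
$$c_\varepsilon\,t^{-1}e^{\Lambda(\beta,\beta)}\int_{\|\xi\|<\beta\delta'}e^{-\Phi(t,\xi/\beta,\zeta)/\varepsilon^2}\big(M(t,g+\xi/\beta,\zeta)+o(1)\big)\,\nu_\beta(d\xi).\tag{6.1}$$
Here $c_\varepsilon$ does not depend on $(t,\zeta)$, and
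$$\Phi(t,h,\zeta)=\frac{\|g'\|_2^2}{2t}+\Psi(t,g+h,\zeta)-\frac Tt\int mh .$$
For $h\in H_0^1$, integration by parts gives
$$\frac{\|g'+h'\|_2^2}{2t}+\Psi(t,g+h,\zeta)=\Phi(t,h,\zeta)+\frac{\|h'\|_2^2}{2t}+\frac{I(h)}t .$$
By (3.3), the differential of $\Phi$ at $(T,0,0)$ is therefore $\kappa\zeta^1$.

Let $\mathfrak q(\theta,\xi,\zeta)$ be the Hessian of $\Phi$ at $(T,0,0)$ evaluated on $(\theta,\sqrt T\xi,\zeta)$. It is continuous in the supremum norm of $\xi$. By (4.1), for $h\in H^1_0$ with $I(h)=0$,
$$\|h'\|_2^2+\mathfrak q(\theta,h,\zeta)=\min_{k(0)=0,\ k(1)=\zeta}Q(\theta,\sqrt Th,k).\tag{6.2}$$

**Step 2: rescaling.** From now on let $(\theta,\zeta)$ denote the value of $\Xi_\varepsilon$. Thus $t=T+\varepsilon\theta$ and $\psi(X_\tau)=\varepsilon\hat\zeta$, where
$$\hat\zeta=\zeta\quad(\kappa=0),\qquad \hat\zeta=(\varepsilon\zeta^1,\zeta^2,\dots,\zeta^{n-1})\quad(\kappa>0).$$
Let $\zeta^\circ=\lim_{\varepsilon\to0}\hat\zeta$ and $N=|\theta|+\|\xi\|+|\hat\zeta|$. On the localized region, $\varepsilon N\le C\delta'$. Taylor's formula gives
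$$\varepsilon^{-2}\big(\Phi(t,\xi/\beta,\varepsilon\hat\zeta)-\Phi(T,0,0)\big)=\kappa\zeta^1+\tfrac12\mathfrak q(\theta,\xi,\hat\zeta)+O(\varepsilon N^3).\tag{6.3}$$
Put $\beta_0=1/(\varepsilon\sqrt T)$. Then $|\beta-\beta_0|\le C|\theta|$, so Lemma 7 gives, uniformly on the localized region,
$$|\Lambda(\beta,\beta)-\Lambda(\beta_0,\beta_0)|\le o(1)\,|\theta|.\tag{6.4}$$

**Step 3: coercivity.** There are $c\in(0,1)$ and $C$ such that, for all $\theta$, all $h\in H_0^1$ and all $\hat\zeta\in\bar H$,
$$(1-c)\|h'\|_2^2+\mathfrak q(\theta,h,\hat\zeta)+C\Big(I(h)^2+(\kappa\hat\zeta^1)^2+\max_Zh_-^2\Big)\ge c\,(|\theta|+\|h\|+|\hat\zeta|)^2 .$$
Suppose not. Take counterexamples with $c\to0$, $C\to\infty$ and $|\theta|+\|h\|+|\hat\zeta|=1$. They are bounded in $H^1$, so a subsequence converges weakly and uniformly to a nonzero limit. The limit satisfies $h\ge0$ on $Z$ and $I(h)=\kappa\hat\zeta^1=0$, hence $h=0$ on $S$. It also satisfies $\|h'\|_2^2+\mathfrak q\le0$. By (6.2), this contradicts nondegeneracy.

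Let $\Pi$ be linear interpolation on $j$ equal intervals. Apply the inequality to $h=\Pi\xi$, where $\xi(0)=\xi(1)=0$ and $\xi\ge0$ on $Z$. Then $\max_Zh_-\le\|\xi-\Pi\xi\|$. Replacing $h$ by $\xi$ changes $\mathfrak q$ by at most $CN\|\xi-\Pi\xi\|$, and changes $I$ by at most $C\|\xi-\Pi\xi\|$. After decreasing $c$, we obtain
$$-\mathfrak q(\theta,\xi,\hat\zeta)\le(1-c)\|(\Pi\xi)'\|_2^2+C_1\big(\|\xi-\Pi\xi\|^2+I(\xi)^2+(\kappa\hat\zeta^1)^2\big)-cN^2.\tag{6.5}$$
The constants $c$ and $C_1$ do not depend on $j$ or $\delta'$.

**Step 4: uniform integrability.** For small $\delta'$, the remainder in (6.3) is at most $cN^2/4$ in absolute value, and $C_1(\kappa\hat\zeta^1)^2\le\kappa\zeta^1$. On the localized region, the exponential of minus (6.3) is then at most
$$e^{-\kappa\zeta^1/2-c(\theta^2+|\zeta^\circ|^2)/4}\,D_1(\xi)D_2(\xi),$$
where
$$D_1=\exp\Big(\tfrac{1-c}2\|(\Pi\xi)'\|_2^2+\tfrac{C_1}2\|\xi-\Pi\xi\|^2\Big),\qquad D_2=e^{C_1I(\xi)^2/2}\,\mathbf 1_{\|\xi\|<\beta\delta'}.$$

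Choose $p>1$ with $p(1-c)<1$. The function $D_1^p$ is convex, so (5.2) gives
$$\int D_1^p\,d\nu_\beta\le E\,D_1^p(\mathbb B+\bar\xi_\beta).$$
The polygon $\Pi\mathbb B$ is a finite-dimensional standard Gaussian vector for the norm $\|h'\|_2$. It is independent of $\mathbb B-\Pi\mathbb B$, and $P(\|\mathbb B-\Pi\mathbb B\|>u)\le2je^{-2ju^2}$. Since $\|\bar\xi_\beta\|$ is bounded, the right side stays bounded once $j$ is fixed large enough.

Next fix any $p'<\infty$. If $\delta'$ is small enough, then $p'C_1I^2/2\le\beta I/8$ on the support of $D_2$. Hence, by Lemma 7,
$$\int D_2^{p'}d\nu_\beta\le e^{p'C_1/2}+e^{-3\beta/8}\int e^{\beta I/2}d\nu_\beta
=e^{p'C_1/2}+e^{-3\beta/8+\Lambda(\beta,\beta/2)-\Lambda(\beta,\beta)}=O(1).$$
Choose $p'$ with $1/p+1/p'<1$. By Hölder's inequality, $D_1D_2$ is bounded in $L^{p''}(\nu_\beta)$ for some $p''>1$.

**Step 5: the limit.** By (6.3), (6.4), Lemma 7 and Step 4, the rescaled density (6.1), divided by a constant depending only on $\varepsilon$, converges pointwise to
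$$\mathbf 1_H(\zeta)\,e^{-\kappa\zeta^1}\int e^{-\mathfrak q(\theta,\xi,\zeta^\circ)/2}\,\nu(d\xi).\tag{6.6}$$
It is dominated by the integrable function
$$C\,\mathbf 1_H(\zeta)\exp\big(|\theta|-\kappa\zeta^1/2-c(\theta^2+|\zeta^\circ|^2)/4\big).$$
So it converges in $L^1$. The limit has positive integral, and normalizing proves convergence in total variation. Part (a) is immediate from (6.6).

**Step 6: the Gaussian cases.** Assume the hypotheses of (c). Let $\nu^0$ be the law of the Brownian bridge pinned to zero on $S$. Then $\nu$ is $\nu^0$ conditioned on $\xi\ge0$ on the finite set $Z\setminus S$.

Disintegrate $\nu^0$ over the values on $Z\setminus S$. Given these values and $(\theta,\zeta^\circ)$, let $h$ minimize (6.2) among functions in $H^1_0$ that take these values and vanish on $S$. Shift by $h$, writing $\xi=h+\xi^0$ with $\xi^0$ a bridge pinned to zero on all of $Z$.

By the Euler equation for $h$, the linear term in the Cameron–Martin density cancels the cross term of $\mathfrak q$. The joint density of $(\theta,\zeta^\circ,\xi|_{Z\setminus S})$, on the set where the inequalities hold, is therefore proportional to
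$$\exp\big(-\tfrac12\|h'\|_2^2-\tfrac12\mathfrak q(\theta,h,\zeta^\circ)\big)\;E\,e^{-\mathfrak q(0,\xi^0,0)/2}.$$
The last factor is a constant, and it is finite because (6.6) is integrable. Now (6.2) gives (c). Part (b) is the case $K=K_0$. ∎

## 7. Nondegeneracy

We first record two properties of minimizers. By (B2), $b\ne0$ on $\bar O$. Optimizing the parametrization shows that $|\gamma'|_{a^{-1}}=T|b(\gamma)|_{a^{-1}}$. Also $\gamma$ is injective: removing a loop lowers the action unless the loop is a periodic orbit, and (B2) excludes periodic orbits. So every minimizer is an embedded $W^{2,\infty}$ arc with nonzero velocity.

### Proof of Proposition 3

Minimizers have bounded speed. Locally uniformly in $x$, they therefore stay away from $\partial O$ for a fixed initial time. Displacing this initial portion gives upper supports for $V$ with locally uniform $C^2$ bounds. So $V$ is locally semiconcave, and Alexandrov's theorem gives a $C^2$ lower support $\varphi$ at almost every $x$.

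Every minimizer from such an $x$ also minimizes $A(t,\omega)-\varphi(\omega(0))$ with the initial point free near $x$. Its initial momentum is therefore $-D\varphi(x)$. So all minimizers solve the same Hamiltonian initial value problem until they first reach $\partial O$. By hypothesis they reach it transversally, at a point of $\Gamma$. Being $C^1$ and confined to $\bar O$, they stop there. Hence the minimizer is unique, $Z=S=\{1\}$, and $K$ is linear.

The second variation of the problem with free initial point is nonnegative, and it restricts to $Q$ on $K$. If $(\theta,\eta)\in K$ and $Q(\theta,\eta)=0$, then $(\theta,\eta)$ lies in the kernel of this larger form. Thus $\eta$ and its linearized momentum solve the linearization of $(\omega,p)'=t\,X_{\rm Ham}(\omega,p)$ with zero initial data, where $X_{\rm Ham}$ is the Hamiltonian vector field. The solution is $\eta(s)=(\theta/T)\,s\gamma'(s)$. Since $\eta_n(1)=0$, transversality forces $\theta=0$, and hence $\eta=0$. ∎

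### Proof of Theorem 2

For any drift $b$ under consideration and any vector field $f$,
$$A_{b+rf}=A_b-rP_f+r^2N_f,$$
where
$$P_f=\int_0^1a^{-1}f\cdot(\omega'-tb)\,ds,\qquad N_f=\frac t2\int_0^1|f|^2_{a^{-1}}\,ds .$$
Durations of minimizers are uniformly bounded by (2.1). So $V_{b_\lambda}(x)$ is semiconcave in each $\lambda_k$, and it has a second-order Taylor expansion in $\lambda_k$ at almost every value of $\lambda_k$. It is also continuous in $(x,\lambda)$, so the exceptional set is measurable. By Fubini's theorem it suffices to prove the following.

> **Claim.** If $r\mapsto V_{b+rf_k}(x)$ has a second-order Taylor expansion at $0$ for every $k$, then $x$ is strictly nondegenerate for $b$.

**Step 1: uniqueness.** For each minimizer $u$, we have $V_{b+rf}\le V_b-rP_f(u)+O(r^2)$. Differentiability shows that $P_{f_k}(u)$ is the same for all minimizers. By density, they all define the same vector measure $f\mapsto P_f(u)$ on $\bar O$.

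By injectivity, the support $\Sigma$ of this measure is the closure of $\{\gamma(s):\gamma'(s)\ne Tb(\gamma(s))\}$, for every minimizer $(T,\gamma)$. By (B1), $\gamma'(1)\ne Tb(z)$, so $\Sigma$ contains the endpoint.

Let $\gamma_1,\gamma_2$ be minimizers. Each arc of $\gamma_1$ outside $\Sigma$ is an orbit segment from some $x_-\in\Sigma\cup\{x\}$ to some $x_+\in\Sigma$. Along a minimizer, $V$ equals the remaining action, so $V(x_-)=V(x_+)$.

The path $\gamma_2$ visits both points, so it joins them at zero cost, that is, along an orbit. It cannot go from $x_+$ to $x_-$, since this would close a periodic orbit. Hence it contains the same segment. By symmetry the two paths have the same image. They are injective and have the same starting point and speed, so they coincide.

**Step 2: the functionals $\ell_f=DP_f(u_*)$ are dense in $\mathcal H^*$.** It suffices to show that they separate points. We work in the original coordinates. Put $F=a^{-1}f$ and $c=\gamma'-Tb(\gamma)$, and suppose that for all $F\in C^1$,
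$$\ell_f(\theta,\eta)=\int_0^1\big[(DF\,\eta)\cdot c+F\cdot(\eta'-\theta b-T\,Db\,\eta)\big]\,ds=0.$$
Write $\eta=\rho\gamma'+\eta^\perp$ with $\eta^\perp\perp\gamma'$. Both $\rho$ and $\eta^\perp$ are in $H^1$.

Straighten $\gamma$ by a $C^1$ chart, and take fields $F$ that are linear in the transverse coordinates. This shows that $\eta^\perp=0$ wherever $c\ne0$. Hence $(DF\,\eta)\cdot c=\rho\,(F\circ\gamma)'\cdot c$ everywhere. Since $F\circ\gamma$ is an arbitrary $C^1$ function, we get $\rho(1)c(1)=0$ and
$$(\rho c)'=\eta'-\theta b-T\,Db\,\eta .$$
Substituting $\eta=\rho c+T\rho b+\eta^\perp$ gives
$$(T\rho'-\theta)\,b+(\eta^\perp)'-T\,Db\,\eta^\perp=0 .$$

We have $b\cdot\eta^\perp=0$ everywhere, because $b$ is parallel to $\gamma'$ where $c=0$. Take the scalar product with $\eta^\perp$ and use $\eta^\perp(0)=0$. Gronwall's inequality gives $\eta^\perp=0$, and then $T\rho'=\theta$. Since $c(1)\neq0$, we have $\rho(0)=\rho(1)=0$. Thus $\theta=0$ and $\eta=0$.

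**Step 3: positivity.** Return to the coordinates of Lemma 5, and put
$$\mathcal E(\ell)=\inf_{v\in K}\big(\tfrac12Q(v)-\ell(v)\big).$$
The directions $v\in K$ for which $u_*+rv$ is admissible for small $r>0$ are dense in $K$. Indeed, replace the component $h$ by $h_+-(h_--1/j)_+$. This converges to $h$ in $H^1$, and its negative part has compact support disjoint from $Z$.

Testing with these directions gives
$$\limsup_{r\downarrow0}\ r^{-2}\big(V_{b+rf}-V_b+rP_f(u_*)\big)\le N_f(u_*)+\mathcal E(\ell_f).\tag{7.1}$$
Suppose $Q(v)\le0$ for some $v\in K\setminus\{0\}$. By Step 2, $\ell_f(v)>0$ for some $f=\pm f_k$. Then $\mathcal E(\ell_f)=-\infty$, which contradicts the Taylor expansion. So $x$ is nondegenerate.

**Step 4: the limit in (7.1) exists and equality holds.** Let $u_r$ be a minimizer for $b+rf$. By uniqueness and compactness, $u_r\to u_*$ uniformly and weakly in $H^1$. The actions converge, so the convergence is strong.

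Write $u_r=u_*+v_r$. Comparison with $u_*$ gives
$$DA(u_*)v_r+\tfrac12Q(v_r)+o(\|v_r\|_{\mathcal H}^2)\le Cr\|v_r\|_{\mathcal H},$$
and $DA(u_*)v_r\ge0$ by (3.3).

Suppose that $\|v_r\|_{\mathcal H}/r\to\infty$ along a sequence. Every weak limit of $v_r/\|v_r\|_{\mathcal H}$ satisfies the sign constraints and is annihilated by $DA(u_*)$, so it lies in $K$. Moreover $\limsup Q(v_r/\|v_r\|_{\mathcal H})\le0$. This contradicts (L) and Step 3.

So $v_r=O(r)$, and in the same way the weak limits of $v_r/r$ lie in $K$. Taylor's formula and weak lower semicontinuity of $Q$ now give the lower bound matching (7.1).

**Step 5: $K$ is linear.** The two-sided Taylor expansion gives $\mathcal E(\ell_{f_k})=\mathcal E(-\ell_{f_k})$. The function $\mathcal E$ is positively homogeneous of degree two, and it is continuous because $Q$ is coercive on $K$. By Step 2, $\mathcal E$ is even on $\mathcal H^*$.

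Suppose $v\in K$ and $-v\notin K$. By Hahn–Banach there is $\ell$ with $\ell\le0$ on $K$ and $\ell(v)<0$. Then $\mathcal E(\ell)=0>\mathcal E(-\ell)$, a contradiction. So $K=-K$. This proves the Claim and the theorem. ∎

## 8. Examples

Take $n=2$, $a=I$ and $b=(0,1)$. Let $O_0$ be a large smooth convex domain in the upper half-plane whose boundary contains a long segment of the horizontal axis. Let $\Gamma$ be an open interval compactly contained in this segment. In each example below, (B1), (B2) and the flatness assumption of [BS] hold. The action is
$$A=\frac{\|\omega'\|_2^2}{2t}+\frac t2+x_2 ,$$
so minimizers are shortest paths to $\bar\Gamma$, run at unit speed.

**A Gaussian limit behind an obstacle.** Remove from $O_0$ the closed unit disc centred at $(0,l)$, where $l>1$. Let $\Gamma\supset[-1,1]\times\{0\}$, and take $x$ above the disc with $0<x_1<1$. The unique minimizer consists of a tangent segment, an arc of the circle, and the vertical segment from $(1,l)$ to $z=(1,0)$.

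In real time the multiplier has density $1$ on the arc, so $Z=S$. Let $\mathbf t$ be the unit tangent. Write a variation in $K$ as $\rho\,\mathbf t$ plus a normal component $h$. Then $h=0$ on the arc and $\rho(0)=\rho(T)=0$, so
$$Q=\int_0^T\Big|\dot\eta-\frac\theta T\mathbf t\Big|^2dt-\int_{\rm arc}\rho^2\,dt=\frac{\theta^2}T+\int_0^T(\dot\rho^2+\dot h^2)\,dt .$$
By Theorem 1(b), $\varepsilon^{-1}(\tau-T,X^1_\tau-1)$ converges to a pair of independent centred normal variables with variances $T$ and $l$. None of these starting points lies in a region of strong regularity.

**A non-Gaussian limit on an open set.** Remove also a small disc tangent from the left to the vertical segment at height $l'\in(0,l)$. The minimizer, $\mu$ and $Q$ do not change, but $Z\setminus S$ is now a single point. By Theorem 1(c), for every $x$ as above,
$$\varepsilon^{-1}(X^1_\tau-1)\ \Longrightarrow\ \sqrt{l-l'}\,|N_1|+\sqrt{l'}\,N_2 ,$$
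where $N_1,N_2$ are independent standard normal variables. So the Gaussian conclusion of Theorem 2 does not hold for every drift.

**Exit at the edge.** Take $O=O_0$, $\Gamma=(0,1)\times\{0\}$ and $x_1<0$. Then $z=0$, $T=|x|$ and $\kappa=|x_1|/|x|$. The variables $X^1_\tau/\varepsilon^2$ and $(\tau-T)/\varepsilon$ converge to independent limits: an exponential variable of rate $\kappa$, and a centred normal variable of variance $T$.
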